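\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Gap Theorem and Hemisphere Theorem for constant mean curvature surfaces with planar boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plane Jordan curve of length $L$ enclosing a domain $D$ can bound a compact surface of constant mean curvature $H$ only if $|H|\le L/(2|D|)$. We prove that the circle is the only algebraic curve for which this value is attained, with no assumption on the genus, embeddedness or stability of the surface. In particular, it is never attained for a non-circular ellipse. We also show that a whole interval of values below it is omitted whenever the curve and the domain have different centroids. This answers two questions of R.~L\'opez in the negative.
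\end{abstract}

\section{Introduction}

A basic question about constant mean curvature (CMC) surfaces in $\R^3$ is to decide for which values of $H$ a given closed curve spans a compact surface of mean curvature $H$. Hildebrandt~\cite{Hi} solved the Plateau problem when $H$ is small compared with the size of the curve, and Heinz~\cite{He} found an obstruction when $H$ is large. For a Jordan curve $C$ of length $L$ which bounds a plane domain $D$, this obstruction is the flux inequality
\[
|H|\le H_C:=\frac{L}{2|D|}.
\]
It holds for surfaces of any genus. It is optimal for a circle, since the flat disk and the spherical caps realize every value in $[0,H_C]$.

In his list of open problems on compact CMC surfaces, L\'opez~\cite[Problems 3.1 and 3.2]{Lo} asks whether other curves behave in the same way:
\begin{enumerate}
\item[(1)] Does $C$ span a surface of mean curvature $H$ for every $H\in[0,H_C]$? Is this so, in particular, for convex curves, or for ellipses?
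\item[(2)] Does $C$ span a surface of mean curvature $H_C$, and what is the geometry of such a surface?
\end{enumerate}
A surface as in (2) is known to be a hemisphere in three cases. Brito and Sa Earp~\cite{BS} proved it when $C$ is a circle. When $C$ is convex and the surface is embedded, it follows from a theorem of Brito, Sa Earp, Meeks and Rosenberg~\cite{BEMR} and Alexandrov reflection. It also holds when the surface is a disk (see~\cite[Section 3]{Lo}).

These results leave aside the immersed surfaces of positive genus spanning a curve other than a circle, and such surfaces are far more flexible than disks. Indeed, Maximo and Nunes~\cite{MN} have recently proved that the only CMC disks bounded by a circle are the umbilical ones, whereas Kapouleas~\cite{Ka} constructed immersed examples of higher genus with the same boundary.

We show that the existence questions in (1) and (2) have a negative answer in the class of all immersed surfaces. For most curves this is a short consequence of the torque balancing formula of~\cite{KKS,Ku}.

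\begin{theorem*}[Gap Theorem]
Let $\delta$ be the distance between the centroid of $C$, taken with respect to arc length, and the centroid of $D$. If $C$ spans a compact immersed surface of constant mean curvature $H$, then
\[
|H|\le \Big(1-\frac{\delta}{\diam C}\Big)H_C .
\]
\end{theorem*}

For an ellipse, as for any centrally symmetric curve, forces and torques are balanced at $H=H_C$, so a different obstruction is needed. Our main result gives one for all algebraic curves. We call a plane arc \emph{algebraic} if a nonzero polynomial in the coordinates of the plane vanishes on it.

\begin{theorem*}[Hemisphere Theorem]
Let $C$ be a smooth plane Jordan curve which contains an algebraic arc. If $C$ spans a compact immersed surface of constant mean curvature $H_C$, then $C$ is a circle and the surface is a hemisphere.

In particular, a non-circular ellipse spans no compact surface of mean curvature $H_C$, of any genus.
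\end{theorem*}

A surface of mean curvature $H_C$ extends by reflection to a closed CMC surface, whose Cauchy data along $C$ are determined by the curve. Following Brander and Dorfmeister~\cite{BD}, we continue the solution of this Cauchy problem over the complexification of $C$. This gives a multivalued holomorphic map from the complexified curve to the closed surface. For an ellipse, such a map contradicts the Schwarz lemma. For a general algebraic curve, we also have to study a monodromy along a closed trajectory of the Hopf differential.

We do not determine the full set of mean curvatures allowed by a curve. In particular, we leave open whether an ellipse spans a surface for every $H\in[0,H_C)$, and which transcendental curves attain $H_C$.

\section{Preliminaries}

We collect here the notation and the tools used in the proofs. The curve $C$ is a smooth Jordan curve in the plane $\Pi=\{x_3=0\}$. An \emph{$H$-surface spanning $C$} is a smooth immersion $X:M\to\R^3$ of a compact connected oriented surface, with unit normal $N$ and $\Delta X=2HN$ for a constant $H$, which maps $\partial M$ diffeomorphically onto $C$. We choose $N$ so that $H\ge0$.

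\subsection{The balancing formula}

Let $\nu$ be the outer unit conormal along $\partial M$, and let $Y$ be a Killing field of $\R^3$. The tangential part of $Y$ has divergence $2H\langle Y,N\rangle$ on $M$. Moreover, $Y$ is divergence free in $\R^3$, and $M$ together with $D$, suitably oriented, is a cycle. Hence (see~\cite{KKS,Ku})
\begin{equation}\label{eq:bal}
\int_{\partial M}\langle Y,\nu\rangle=2H\int_M\langle Y,N\rangle=\pm\,2H\int_D\langle Y,e_3\rangle .
\end{equation}

\subsection{The Gauss equation and loop groups}\label{sec:lax}

Consider a surface of constant mean curvature $H>0$, and put $\eta=H/2$. In a conformal coordinate $z$, write its metric as $e^{2u}|dz|^2$ and its Hopf differential as $\cQ=Q\,dz^2$, where $Q=\langle X_{zz},N\rangle$. Then $Q$ is holomorphic and
\begin{equation}\label{eq:gauss}
u_{z\bar z}+\eta^2e^{2u}-|Q|^2e^{-2u}=0 .
\end{equation}
By elliptic regularity, smooth solutions of \eqref{eq:gauss} are real analytic.

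Set $\sigma=\diag(1,-1)$ and, for $\lambda\in\C^*$,
\begin{equation}\label{eq:lax}
\Theta=\lambda^{-1}A\,dz+\tfrac12(u_z\,dz-u_{\bar z}\,d\bar z)\,\sigma-\lambda A^*d\bar z,
\qquad
A=\begin{pmatrix}0&-\eta e^u\\ Qe^{-u}&0\end{pmatrix}.
\end{equation}
For holomorphic $Q$, equation \eqref{eq:gauss} is equivalent to $d\Theta+\Theta\wedge\Theta=0$. On a simply connected domain we can therefore solve $F^{-1}dF=\Theta$, and we call a solution an \emph{extended frame}. If $z=z(w)$ is a change of coordinate with $\arg z'(w)=\vartheta$, then $F\diag(e^{i\vartheta/2},e^{-i\vartheta/2})$ is an extended frame for the coordinate $w$.

A loop $\Phi:\{|\lambda|=1\}\to SL(2,\C)$ is \emph{twisted} if its diagonal entries are even in $\lambda$ and its other entries are odd. We will use the Iwasawa decomposition~\cite{PS,DPW}: every smooth twisted loop is, in a unique way, a product of twisted loops
\begin{equation}\label{eq:iwa}
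\Phi=FB,
\end{equation}
where $F$ takes values in $SU(2)$, and $B$ extends holomorphically to $|\lambda|<1$ with $B(0)=\diag(\rho,\rho^{-1})$, $\rho>0$. Both factors depend smoothly on $\Phi$.

\subsection{Continuation of Cauchy data}

The next proposition is the special case that we need of the solution of the Bj\"orling problem by Brander and Dorfmeister~\cite{BD}. We include its proof because we need the solution on the whole of $R$, and not only near the initial arc.

\begin{proposition}\label{prop:bj}
Let $R$ be a simply connected Riemann surface, $\alpha$ a holomorphic $1$-form without zeros on $R$, and $b$ a holomorphic function on $R$. Suppose that $\alpha$ and $b$ are real along an analytic arc $I\subset R$. Let $\Phi$ be the solution of
\begin{equation}\label{eq:xi}
d\Phi=\Phi\,\xi,\qquad
\xi=\begin{pmatrix}0&-(\lambda^{-1}\eta+\lambda b)\\ \lambda^{-1}b+\lambda\eta&0\end{pmatrix}\alpha,
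\end{equation}
which equals the identity at a point of $I$. Write $\Phi=FB$ as in \eqref{eq:iwa}, and put $u=2\log\rho$.

Then, in any local coordinate $z$ with $dz=\alpha$, the function $u$ solves \eqref{eq:gauss} with $Q=b$, and $F^{-1}dF=\Theta$. Moreover, $u$ and its normal derivative vanish along $I$.
\end{proposition}

\begin{proof}
The loop $\Phi$ is twisted, so \eqref{eq:iwa} applies at every point of $R$. We have
\[
F^{-1}dF=B\xi B^{-1}-dB\,B^{-1}.
\]
The right-hand side contains no power of $\lambda$ below $\lambda^{-1}$, and its coefficient of $\lambda^{-1}$ is $A\,dz$, with $Q=b$. Since $\xi$ has type $(1,0)$, the $(0,1)$-part of the coefficient of $\lambda^0$ is $-\frac12u_{\bar z}\,\sigma\,d\bar z$. The left-hand side is skew-Hermitian for $|\lambda|=1$. This determines the remaining terms and gives $F^{-1}dF=\Theta$. The Maurer--Cartan equation then gives \eqref{eq:gauss}.

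Along $I$, the form $\xi$ is skew-Hermitian for $|\lambda|=1$. Hence $\Phi=F$ and $u=0$ on $I$. It follows that $\Theta$ and $\xi$ have the same restriction to $I$. Comparing diagonal entries, we see that $u_z\,dz-u_{\bar z}\,d\bar z$ restricts to zero on $I$, that is, the normal derivative of $u$ vanishes.
\end{proof}

We will also use the extension theorem for local isometries~\cite[Chapter VI, Theorem 6.3]{KN}. Let $R$ and $\Sigma$ be connected real analytic Riemannian manifolds of the same dimension, with $R$ simply connected and $\Sigma$ complete. Then every isometric immersion of a connected open subset of $R$ into $\Sigma$ extends to an isometric immersion of $R$ into $\Sigma$. The manifold $R$ need not be complete.

\subsection{Trajectories of quadratic differentials}\label{sec:flat}

Let $q\not\equiv0$ be a holomorphic quadratic differential on a compact Riemann surface of genus at least two. It has zeros, and $|q|$ is a flat metric away from them. A \emph{trajectory of direction $\theta$} is a maximal curve $\gamma$, avoiding the zeros, with $q(\gamma',\gamma')=e^{2i\theta}$. We need the following facts.
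\begin{enumerate}
\item[(T1)] A closed trajectory lies in a maximal flat cylinder of parallel closed trajectories, and the boundary of this cylinder contains a zero of $q$ \cite[\S9]{St}.
\item[(T2)] A trajectory whose closure contains no zero of $q$ is closed. Indeed, any other trajectory either tends to a zero, or is dense in a domain which is the whole surface or is bounded by trajectories joining zeros \cite[\S11]{St}.
\item[(T3)] The directions in which there is a closed trajectory are dense. This is a theorem of Masur~\cite{Ma}.
\end{enumerate}

\section{Gap Theorem}

The flux inequality is \eqref{eq:bal} for a vertical translation. Here we use a rotation about a line which supports $C$.

\begin{theorem}\label{thm:gap}
Let $\delta$ be the distance between the centroids of $C$ and $D$. If there is an $H$-surface spanning $C$, then $H\le(1-\delta/\diam C)\,H_C$.
\end{theorem}

\begin{proof}
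Choose coordinates in $\Pi$ such that $\min_Cx_1=0$ and the vector from the centroid of $C$ to that of $D$ is $\delta e_1$. Let $c>0$ be the mean value of $x_1$ on $C$. Its mean value on $D$ is then $c+\delta$, and $c+\delta\le\diam C$.

The Killing field $Y=x_1e_3-x_3e_1$ equals $x_1e_3$ on $\Pi$. By \eqref{eq:bal},
\[
2H|D|(c+\delta)=\Big|\int_{\partial M}x_1\langle e_3,\nu\rangle\Big|\le\int_Cx_1=Lc .
\]
Therefore
\begin{equation}\label{eq:ratio}
\frac{H}{H_C}\le\frac{c}{c+\delta}\le1-\frac{\delta}{\diam C},
\end{equation}
as asserted.
\end{proof}

\begin{remark}
The gap can be large for convex curves. For the triangle with vertices $(0,0)$ and $(1,\pm\varepsilon)$ we have $c+\delta=\frac23$, and $c\to\frac12$ as $\varepsilon\to0$. Centroids are continuous under Hausdorff convergence of convex domains. Hence, by \eqref{eq:ratio}, for every $t>\frac34$ there is a smooth strictly convex curve which spans no $H$-surface with $H\ge tH_C$.
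\end{remark}

\section{Hemisphere Theorem}

We first prove a statement about closed surfaces, and then reduce the boundary problem to it.

\begin{theorem}\label{thm:closed}
Let $X:\Sigma\to\R^3$ be an immersion with constant mean curvature $H>0$ of a closed connected oriented surface of genus at least two. Suppose that $X$ maps a regular arc $\Gamma\subset\Sigma$ into a plane, and that the surface is orthogonal to this plane along $\Gamma$. Then $X(\Gamma)$ is not algebraic.
\end{theorem}

\begin{proof}
Assume that $X(\Gamma)$ is algebraic and that the plane is $\Pi$. We will shorten $\Gamma$ whenever it is convenient; in particular, we may take it to be analytic. Let $g$ be the induced metric and $\cQ$ the Hopf differential of $\Sigma$. As $\Sigma$ is not a sphere, $\cQ\not\equiv0$.

Extend the arc length of $\Gamma$ to a conformal coordinate $z$, in which $\Gamma$ is a real interval. Along $\Gamma$ the normal $N$ is parallel to $\Pi$, so $\Gamma$ is both a geodesic and a line of curvature. The principal curvatures along it are $\kappa$ and $2H-\kappa$, where $\kappa$ is the signed curvature of $X(\Gamma)$ for a suitable orientation of $\Pi$. Hence, if $g=e^{2v}|dz|^2$,
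\begin{equation}\label{eq:cauchy}
v=0,\qquad \frac{\partial v}{\partial(\operatorname{Im}z)}=0,\qquad Q=\frac{\kappa-H}{2}\qquad\text{along }\Gamma .
\end{equation}

We now complexify these data. The arc $X(\Gamma)$ lies on an irreducible complex algebraic curve. Let $Z$ be the normalization of its projective closure, so that $x_1$ and $x_2$ are meromorphic functions on $Z$. After replacing $Z$ by a branched cover, there is a meromorphic $1$-form $\alpha$ with $\alpha^2=dx_1^2+dx_2^2$ which restricts to the element of arc length on a lift $I$ of our arc. The functions
\[
f=\frac{d(x_1+ix_2)}{\alpha},\qquad \kappa=\frac{df}{if\alpha},\qquad b=\frac{\kappa-H}{2}
\]
are meromorphic on $Z$. On $I$ they are the unit tangent, the curvature and the function $Q$ of \eqref{eq:cauchy}. In particular, $b\not\equiv0$. Passing to a further branched cover, we may assume that $Z$ has genus at least two and that
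\[
b\,\alpha^2=\omega^2
\]
for a meromorphic $1$-form $\omega$ on $Z$.

Let $E\subset Z$ be the finite set of zeros and poles of $\alpha$ and $\omega$, and let $R$ be the universal cover of $Z\setminus E$. We may assume that $I$ avoids $E$. We lift $I$, $\alpha$, $b$ and $\omega$ to $R$ without changing their names. Let $\Phi=FB$ and $u$ be given by Proposition~\ref{prop:bj}.

\begin{claim}\label{cl:map}
There is a locally biholomorphic map $\psi:R\to\Sigma$ such that $\psi^*g=e^{2u}|\alpha|^2$ and $\psi^*\cQ=\omega^2$.
\end{claim}

A primitive of $\alpha$ and the coordinate $z$ identify a neighborhood of $I$ in $R$ with a neighborhood of $\Gamma$ in $\Sigma$. Under this identification $b=Q$, because these holomorphic functions agree on an interval. Thus $u$ and $v$ are analytic solutions of the same equation \eqref{eq:gauss}, and they have the same Cauchy data on the real axis. By the uniqueness part of the Cauchy--Kovalevskaya theorem, $u=v$ near the arc.

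Our identification is therefore an isometry from an open subset of $(R,e^{2u}|\alpha|^2)$ into $(\Sigma,g)$. Both metrics are analytic, $R$ is simply connected and $\Sigma$ is compact, so it extends to a local isometry $\psi:R\to\Sigma$. This map preserves orientation, and hence is locally biholomorphic. The equality $\psi^*\cQ=\omega^2$ holds near $I$, and so on all of $R$. Claim~\ref{cl:map} follows.

\begin{claim}\label{cl:hol}
The form $\omega$ is holomorphic on $Z$.
\end{claim}

Let $h_\Sigma$ and $h$ be the complete hyperbolic metrics of $\Sigma$ and $Z\setminus E$. By compactness, $|\cQ|\le K h_\Sigma$ for some constant $K$. By the Schwarz--Pick lemma, $\psi^*h_\Sigma$ is at most the lift of $h$. Hence $|\omega|^2\le Kh$ on $Z\setminus E$.

Take a coordinate disk $\{|\zeta|<1\}$ which meets $E$ only at its center. The Schwarz--Pick lemma, applied to the inclusion of the punctured disk, gives
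\[
|\omega|^2\le K\,\frac{|d\zeta|^2}{|\zeta|^2\log^2|\zeta|}.
\]
So $\omega/d\zeta=o(1/|\zeta|)$, and $\omega$ has no pole at the center. Claim~\ref{cl:hol} follows.

\medskip

We can now apply Section~\ref{sec:flat} to $\omega^2$. By (T3), there is a closed trajectory $\gamma:\R\to Z$ with
\begin{equation}\label{eq:dir}
\omega(\gamma')=e^{i\theta},\qquad e^{2i\theta}\notin\R .
\end{equation}
Moving $\gamma$ inside its cylinder, we may assume that it avoids $E$. Let $T_0$ be its least period, and let $\tilde\gamma$ be a lift of $\gamma$ to $R$.

\begin{claim}\label{cl:per}
There is a positive multiple $T$ of $T_0$ such that the deck transformation $\tau$ of $R$ with $\tau(\tilde\gamma(t))=\tilde\gamma(t+T)$ satisfies $\psi\circ\tau=\psi$.
\end{claim}

By Claim~\ref{cl:map}, $\psi$ is a local isometry for the flat metrics $|\omega|^2$ and $|\cQ|$, and its image contains no zero of $\cQ$. So $\beta=\psi\circ\tilde\gamma$ is a trajectory of $\cQ$, and we have the following property.
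\begin{enumerate}
\item[($*$)] If a straight segment of length $\ell$ starts at $\beta(t)$ and ends at a zero of $\cQ$, then the straight ray in $Z$ which starts at $\gamma(t)$ in the corresponding direction meets $E$ within length $\ell$.
\end{enumerate}
Otherwise, the initial segment of length $\ell$ of this ray would lift to $R$, and $\psi$ would map its endpoint to a zero of $\cQ$.

A shortest path from $\beta(t)$ to the set of zeros of $\cQ$ is a straight segment. By $(*)$, its length is at least the flat distance from $\gamma$ to $E$, which is positive. Hence $\beta$ is closed, by (T2). Let $T_1$ be its period.

By (T1), there are $t_0\in\R$ and a segment orthogonal to $\beta$, of some length $\ell$, from $\beta(t_0)$ to a zero of $\cQ$. Property $(*)$ shows that, for every $n\in\mathbb Z$, a ray orthogonal to $\gamma$ at $\gamma(t_0+nT_1)$ meets $E$ within length $\ell$. Only finitely many points of $\gamma$ have this property: finitely many rays leave $E$ in the direction orthogonal to $\theta$, and each of them crosses $\gamma$ finitely many times within length $\ell$. Thus two of the numbers $t_0+nT_1$ agree modulo $T_0$, so $T_0$ and $T_1$ have a common positive multiple $T$.

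The holomorphic maps $\psi\circ\tau$ and $\psi$ agree along $\tilde\gamma$, and hence everywhere. Claim~\ref{cl:per} follows.

\medskip

The form $\xi$ in \eqref{eq:xi} is defined on $Z\setminus E$. Therefore $\Phi\circ\tau=\mathcal M\Phi$, where $\mathcal M=\mathcal M(\lambda)\in SL(2,\C)$ is holomorphic in $\lambda\in\C^*$. We put $m(\lambda)=\tr\mathcal M(\lambda)$.

\begin{claim}\label{cl:real}
We have $m(\bar\lambda)=\overline{m(\lambda)}$ for all $\lambda\in\C^*$.
\end{claim}

By Claims~\ref{cl:map} and~\ref{cl:per}, $u\circ\tau=u$. Hence $F^{-1}dF$ is invariant under $\tau$, and $F\circ\tau=\chi F$ for a loop $\chi$ in $SU(2)$. The loop $G=\chi^{-1}\mathcal M$ satisfies
\[
F^{-1}GF=(B\circ\tau)B^{-1},
\]
so the Fourier series of $F^{-1}GF$ contains no negative powers of $\lambda$.

We show that $G$ is scalar. This is an instance of the fact, due to Dorfmeister and Haak~\cite{DH}, that a CMC surface with umbilics has trivial dressing isotropy. Let $\D$ be the unit disk, regarded as the universal cover of $\Sigma$, and let $z$ now denote its coordinate. We use a lift of $\psi$ to identify a small open set of $R$ with an open set $U\subset\D$. By Section~\ref{sec:lax}, there is an extended frame $F_0$ of $X$ on $\D$ which, on $U$, differs from $F$ by a right factor independent of $\lambda$.

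Let $W$ be the trace-free part of $F_0^{-1}GF_0$. Its Fourier coefficients $W_j$ are real analytic on $\D$. Those with $j<0$ vanish on $U$, and so on $\D$. Suppose that $W\not\equiv0$, and let $k$ be the least index with $W_k\not\equiv0$. The coefficient of $\lambda^{k-1}$ in the equation $dW=[W,\Theta]$ gives $[W_k,A]=0$. Since $A$ is trace free and nowhere zero, $W_k=\varphi A$ for a smooth function $\varphi$ on $\D$.

Now $\det W$ does not depend on $z$, because $W$ is conjugate to the trace-free part of $G$. Its coefficient of $\lambda^{2k}$, which is
\[
\det W_k=\eta\,\varphi^2Q,
\]
is thus constant on $\D$. This constant is zero because $Q$ has a zero. Since $Q\not\equiv0$, we obtain $\varphi\equiv0$, against the choice of $k$.

Hence $G$ is scalar and $\mathcal M=\pm\chi$, so $m$ is real on the unit circle. On the other hand, \eqref{eq:xi} gives
\[
\xi(\lambda^{-1})=J\,\xi(\lambda)\,J^{-1},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
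\]
and therefore $m(\lambda^{-1})=m(\lambda)$. For $|\lambda|=1$ we get $m(\bar\lambda)=m(\lambda)=\overline{m(\lambda)}$. Claim~\ref{cl:real} follows by the identity theorem.

\medskip

To finish, we show that the growth of $m$ as $\lambda\to0$ does not have this symmetry. Let $a(t)=\alpha(\gamma'(t))$, which is periodic and nowhere zero. Along $\gamma$ we have $\xi(\gamma')=\lambda^{-1}A_1(t)+\lambda A_2(t)$, where $A_1$ and $A_2$ are periodic and
\[
A_1=\begin{pmatrix}0&-\eta a\\ ba&0\end{pmatrix},\qquad \det A_1=\eta\,b\,a^2=\eta e^{2i\theta}.
\]
The eigenvalues of $A_1$ are thus constants $\pm\mu$, and $\mu^2=-\eta e^{2i\theta}$ is not real, by \eqref{eq:dir}. The periodic invertible matrix
\[
P(t)=\begin{pmatrix}\eta a(t)&\eta a(t)\\-\mu&\mu\end{pmatrix}
\]
satisfies $P^{-1}A_1P=\mu\sigma$. Define
\[
\Psi(t)=P(0)^{-1}\,\Phi(\tilde\gamma(0))^{-1}\,\Phi(\tilde\gamma(t))\,P(t).
\]
Then $\Psi(0)$ is the identity, $\tr\Psi(T)=m(\lambda)$, and
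\[
\Psi'=\Psi\Big(\frac{\mu}{\lambda}\,\sigma+S\Big),\qquad S=P^{-1}P'+\lambda P^{-1}A_2P .
\]
The matrix $S$ is uniformly bounded for $|\lambda|\le1$. Gronwall's inequality, applied to the square of the Hilbert--Schmidt norm of $\Psi$, gives a constant $K'$ such that
\begin{equation}\label{eq:upper}
|\Psi(t)|\le K'\exp\big(t\,|\operatorname{Re}(\mu/\lambda)|\big),\qquad 0\le t\le T,\quad 0<|\lambda|\le1 .
\end{equation}

First take $\lambda=r\mu$, with $r>0$ small, and let $y_1,y_2$ be the columns of $e^{-t/r}\Psi(t)$. They are uniformly bounded by \eqref{eq:upper}, and
\[
y_1'=S_{11}y_1+S_{21}y_2,\qquad y_2'=-\frac2r\,y_2+S_{12}y_1+S_{22}y_2 .
\]
The second equation gives $y_2(t)=O(e^{-2t/r}+r)$. Inserting this in the first one, we obtain
\begin{equation}\label{eq:lower}
\lim_{r\to0}e^{-T/r}\,m(r\mu)=\exp\int_0^T(P^{-1}P')_{11}\,dt\ne0 .
\end{equation}
Next take $\lambda=r\bar\mu$. Since $\mu^2$ is not real, $|\operatorname{Re}(\mu/\bar\mu)|<1$, and \eqref{eq:upper} gives
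\[
\lim_{r\to0}e^{-T/r}\,m(r\bar\mu)=0 .
\]
But $|m(r\bar\mu)|=|m(r\mu)|$ by Claim~\ref{cl:real}, which contradicts \eqref{eq:lower}.
\end{proof}

\begin{remark}
For an ellipse $(x_1,x_2)=(a_1\cos t,a_2\sin t)$ with semiaxes $a_1\ne a_2$, the contradiction already appears in Claim~\ref{cl:hol}. In the coordinate $\zeta=e^{it}$, the differential $dx_1^2+dx_2^2$ has a pole of order four at $\zeta=0$. At a point of $Z$ above it, $\alpha$ has a pole of order at least two, whereas $\kappa\alpha=df/(if)$ has at most a simple pole. So $\omega^2=\frac12\alpha(\kappa\alpha-H\alpha)$ has a pole there.
\end{remark}

\begin{theorem}\label{thm:hemi}
Suppose that there is an $H_C$-surface spanning $C$. Then $C$ is real analytic. If $C$ contains an algebraic arc, then $C$ is a circle and the surface is a hemisphere.
\end{theorem}

\begin{proof}
Formula \eqref{eq:bal} with $Y=e_3$ gives
\[
\Big|\int_{\partial M}\langle e_3,\nu\rangle\Big|=2H_C|D|=L .
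\]
Hence $\nu$ is constant and vertical. After a reflection in $\Pi$ we may assume that $\nu=-e_3$.

Near a boundary point, the surface is then the graph of a function $w$ over a half disk $\{x_3\ge0\}$ in its vertical tangent plane, and $\partial w/\partial x_3=0$ on $\{x_3=0\}$. The even extension of $w$ in $x_3$ is of class $C^2$ and solves the constant mean curvature equation, so it is real analytic. Thus $X$ extends by reflection in $\Pi$ to an analytic CMC immersion of the double $\Sigma$ of $M$. This closed surface is orthogonal to $\Pi$ along $\partial M$, and in particular $C$ is analytic.

Since $\partial M$ is connected, the genus of $\Sigma$ is twice the genus of $M$. If $C$ contains an algebraic arc, Theorem~\ref{thm:closed} forces this genus to be zero. By Hopf's theorem~\cite{Ho}, an immersed CMC sphere is a round sphere. Ours is symmetric with respect to $\Pi$, so $C$ is a great circle and $M$ is a hemisphere.
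\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. Brander and J. F. Dorfmeister, \emph{The Bj\"orling problem for non-minimal constant mean curvature surfaces}, Comm. Anal. Geom. 18 (2010), 171--194.

\bibitem{BS} F. Brito and R. Sa Earp, \emph{Geometric configurations of constant mean curvature surfaces with planar boundary}, An. Acad. Brasil. Ci\^enc. 63 (1991), 5--19.

\bibitem{BEMR} F. Brito, R. Sa Earp, W. H. Meeks III and H. Rosenberg, \emph{Structure theorems for constant mean curvature surfaces bounded by a planar curve}, Indiana Univ. Math. J. 40 (1991), 333--343.

\bibitem{DH} J. Dorfmeister and G. Haak, \emph{Investigation and application of the dressing action on surfaces of constant mean curvature}, Q. J. Math. 51 (2000), 57--73.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.

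\bibitem{He} E. Heinz, \emph{On the nonexistence of a surface of constant mean curvature with finite area and prescribed rectifiable boundary}, Arch. Rational Mech. Anal. 35 (1969), 249--252.

\bibitem{Hi} S. Hildebrandt, \emph{On the Plateau problem for surfaces of constant mean curvature}, Comm. Pure Appl. Math. 23 (1970), 97--114.

\bibitem{Ho} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.

\bibitem{Ka} N. Kapouleas, \emph{Compact constant mean curvature surfaces in Euclidean three-space}, J. Differential Geom. 33 (1991), 683--715.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry, Vol. I}, Interscience, 1963.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989), 465--503.

\bibitem{Ku} R. Kusner, \emph{Bubbles, conservation laws, and balanced diagrams}, in: Geometric Analysis and Computer Graphics, MSRI Publ. 17, Springer, 1991, 103--108.

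\bibitem{Lo} R. L\'opez, \emph{Open problems on compact constant mean curvature surfaces with boundary}, arXiv:2505.01143.

\bibitem{Ma} H. Masur, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986), 307--314.

\bibitem{MN} D. Maximo and I. Nunes, \emph{Constant mean curvature disks with circular boundary}, arXiv:2609.28929.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{St} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
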